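# Skill-Based Routing Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Call centers and computing clusters must assign jobs of several classes to servers with overlapping skills. We study the standard Markovian model of this problem, the parallel server system. Arrivals are Poisson, service times are exponential, and every job leaves after one service. The goal is to minimize a long-run average linear cost. We prove that approximating the optimal waiting cost is EXPTIME-complete, with or without preemption, even within a factor $2^{B^{1-\gamma}}$, where $B$ is the input length and $\gamma>0$ is fixed. Hence no polynomial-time algorithm achieves such a factor, independently of any complexity conjecture. If jobs are also charged during service, the same result holds without preemption. With preemption, that problem is EXPTIME-complete at high precision and NP-hard within a logarithmic factor. Unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$, there are systems for which no approximately optimal stationary policy has a short, space-efficient program.

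## 1 Introduction

Many service systems rely on servers that can do some kinds of work but not others. Call-center agents have different training, hospital wards admit different patients, and computers store different data. Deciding which server takes which job is known as *skill-based routing*. It is regarded as one of the most important and difficult operational problems in call centers [GKM03, AMR04].

We consider its basic model, the parallel server system [HL99, BW01, MS04]. A bipartite graph joins job classes to the servers that can handle them. A job waits, receives one service, and leaves. There is no feedback, class change, setup time or abandonment.

Stability is easy to decide: a linear program tests it, and random routing achieves it. With a single server, cost minimization is also easy, because the $c\mu$ rule is optimal [CS61]. Overlapping skills introduce a tradeoff. Suppose that a server becomes free while only routine jobs are waiting. Starting one of them may leave an urgent class with no free server. Staying idle protects that class but wastes capacity. The right choice depends on which other servers are idle.

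The research on this model has concentrated on asymptotic regimes and numerical methods, because its dynamic program has too many states [AK26]. A large state space does not prove hardness, as the $c\mu$ rule shows. The classical intractability theorem of Papadimitriou and Tsitsiklis [PT99] concerns closed networks, whose jobs circulate and change class. To our knowledge, not even NP-hardness was known for parallel server systems. This paper determines their complexity.

### 1.1 Main results and proof ideas

Service may be nonpreemptive or preemptive. The cost may charge only waiting jobs (*waiting cost*) or all jobs present (*sojourn cost*). Table 1 covers the four regimes.

| | Waiting cost | Sojourn cost |
|---|---|---|
| Nonpreemptive | EXPTIME-complete within $2^{B^{1-\gamma}}$ | EXPTIME-complete within $2^{B^{1-\gamma}}$ |
| Preemptive | EXPTIME-complete within $2^{B^{1-\gamma}}$ | EXPTIME-complete at high precision; NP-hard within $\Omega(\log B)$ |

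*Table 1. Complexity of approximating the optimal average cost.*

The mechanism is simplest without preemption. Take a Boolean formula and create one server for each literal. A free server represents a true literal. Each clause becomes a class of short urgent jobs, which wait when all its literals are false. A cheap background class brings just enough work to occupy one server per variable. A low-cost policy must therefore keep its free servers arranged as a satisfying assignment almost all the time.

Services finish one at a time, so this assignment changes one variable at a time. We choose the formula so that such changes cannot alter a stored word. Three rare classes, called *signals*, temporarily permit and require an update of the word. Their random arrivals supply the coin tosses of an exponentially long interactive proof. The scheduler plays the prover. A true statement lets it continue forever at negligible cost. A false statement forces it to break the rules at a rate that we bound from below.

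With preemption, servers retain no state. We then store the assignment in the set of nonempty queues.

### 1.2 Related work

**Control of parallel servers.** Harrison and López [HL99], Bell and Williams [BW01], and Mandelbaum and Stolyar [MS04] study heavy traffic under resource pooling. Atar [Ata05] treats many-server limits. Ata and Kaşıkaralar [AK26] compute policies with neural networks. Their model, without abandonment, is our preemptive waiting-cost regime with discounting. Our lower bounds allow the graph to grow and the rates to be widely separated, so they do not conflict with these results.

**Hardness in stochastic control.** The closest result is [PT99], which proves EXPTIME-completeness of exact optimization for closed networks. Our systems are open, jobs are never rerouted after service, and the hardness extends to approximation. Shah, Tse and Tsitsiklis [STT11] prove hardness of low-delay scheduling under wireless interference, where the static scheduling problem is already hard. Moseley, Pruhs, Uetz and Zhou [MPUZ26] prove #P-hardness for a finite batch of jobs with two-point processing times.

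**Techniques.** Yan and Varma [YV26] prove NP-hardness of matching with abandonment. They calibrate a flexible arrival stream so that the occupied queues must be close to a small vertex cover. Our background class adapts this device, and Appendix C uses their cover-completion argument. The protocol in Appendix B is a version of that of Goldwasser, Kalai and Rothblum [GKR15], based on sum-check [LFKN92]. Rewriting one copy of a word while another stays fixed is a familiar device in reconfiguration [HO24, GKMRW23].

### 1.3 Terminology and notation

We write $B$ for the bit length of an instance. An estimate of $J>0$ is *within a factor $K$* if it lies in $[J/K,KJ]$. An approximation task is hard for a complexity class if one such estimate suffices to decide any language of the class in polynomial time. It is EXPTIME-complete if it is EXPTIME-hard and solvable in time $2^{\mathrm{poly}(B)}$. The time hierarchy theorem gives $\mathrm P\ne\mathrm{EXPTIME}$. For a nonnegative vector $q$, $|q|$ is the sum of its entries. The $\ell$th unit vector is $\mathbf e_\ell$.

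## 2 The Parallel Server Model

### 2.1 Arrivals, skills, and service

Class $i$ has Poisson arrivals of rate $\lambda_i>0$ and a cost coefficient $h_i>0$. Server $j$ completes class-$i$ jobs at exponential rate $\mu_{ij}\ge0$, and the pair is *compatible* if $\mu_{ij}>0$. All data are rational, and all arrival and service clocks are independent.

The *load* is the least $\rho$ for which some $\xi\ge0$ satisfies $\sum_j\mu_{ij}\xi_{ij}=\lambda_i$ for all $i$ and $\sum_i\xi_{ij}\le\rho$ for all $j$. Every instance is required to have load below one.

The system starts empty. Let $Q_i$ count class-$i$ jobs, including those in service.

- **Nonpreemptive service.** A decision starts a waiting job on an idle compatible server, where it stays until completion. We set $\xi_{ij}=1$ if server $j$ is serving class $i$, and $\xi_{ij}=0$ otherwise. The state is $(Q,\xi)$.
- **Preemptive service.** The state is $Q$. The policy chooses efforts $\xi_{ij}\ge0$ on compatible pairs, subject to $\sum_i\xi_{ij}\le1$ and $\sum_j\xi_{ij}\le Q_i$. Class $i$ is served at rate $\sum_j\mu_{ij}\xi_{ij}$.

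### 2.2 Policies and the cost objective

A policy is admissible if it is nonanticipating. It may idle, randomize, use private timers, and act at any time. The cost rate is $c=\sum_ih_iQ_i$ for sojourn cost and $c=\sum_ih_i(Q_i-\sum_j\xi_{ij})$ for waiting cost. Define
$$
J^\pi=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tc(t)\,dt,\qquad J^*=\inf_\pi J^\pi .
$$

We use two kinds of time average.

*Arbitrary policies.* If $J^\pi<\infty$, there are times $T_r\to\infty$ along which $\mathbb E|Q(T_r)|$ is bounded. Pass to a subsequence on which
$$
\langle X\rangle=\lim_r\frac1{T_r}\,\mathbb E\int_0^{T_r}X(t)\,dt
$$
exists for each of the finitely many processes $X=O(1+|Q|)$ that we use. Let $\mathcal Af$ be the drift of $f$ due to *events*, meaning arrivals and completions, before the policy responds. For $f=O(1+|Q|)$, Dynkin's formula gives
$$
\langle\mathcal Af\rangle\ge0\quad\text{if decisions never increase }f. \tag{1}
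$$
The reverse inequality holds if decisions never decrease $f$. In particular, each class is served at average rate $\lambda_i$.

*Constructed policies.* Each policy that we construct defines a Markov chain with bounded rates. There $\mathcal A$ denotes the full generator, including the policy's responses, and $\overline X$ is the expected average over $[0,T]$. A nonnegative $f$ of polynomial growth satisfies $\overline{\mathcal Af}\ge-O(1/T)$. We omit the $O(1/T)$ terms.

## 3 Main Results

### 3.1 An exponential-time algorithm

The state space is infinite, so the upper bound needs a proof. Let $V_\alpha(\sigma)$ be the optimal cost from state $\sigma$ at discount rate $\alpha$, and let $\varnothing$ be the empty state.

**Theorem 3.1 (Exponential-time approximation).** *In each regime, $J^*$ can be computed within a factor $1+\varepsilon$ in time $2^{\mathrm{poly}(B,\log(1/\varepsilon))}$. Moreover, one can compute in polynomial time a rational $\alpha>0$ such that*
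$$
\alpha V_\alpha(\varnothing)\le J^*\le(1+\varepsilon)\,\alpha V_\alpha(\varnothing).
$$
*Restricting efforts to $\{0,1\}$ does not change $J^*$.*

The proof is in Appendix A.

### 3.2 EXPTIME-hardness and its consequences

**Theorem 3.2.** *Fix $\gamma\in(0,1)$.*

1. *In both nonpreemptive regimes and in the preemptive waiting-cost regime, approximating $J^*$ within a factor $2^{B^{1-\gamma}}$ is EXPTIME-complete. If all numerators and denominators are written in unary, approximation within any constant factor is PSPACE-hard.*
2. *In the preemptive sojourn-cost regime, approximating $J^*$ within a factor $1+\varepsilon$, with $\varepsilon$ given in binary, is EXPTIME-complete.*

*The nonpreemptive statements hold even if the load is at most $2/3$ and each class has the same service rate at all its compatible servers.*

By Theorem 3.1, the discounted problems are also EXPTIME-hard when $\alpha$ is part of the input. This holds within any constant factor in part 1, and at high precision in part 2.

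Two simpler reductions, given in Appendix C, cover unit costs and coarse approximation in the fourth regime.

**Theorem 3.3.** *Without preemption, approximation within $2^{B^{1-\gamma}}$ is NP-hard even if every $h_i=1$. In the preemptive sojourn-cost regime, approximation within $c_1\log B$ is NP-hard for some constant $c_1>0$.*

By Little's law, the first statement applies to mean waiting time and mean response time.

The hardness also limits how good policies can be represented. For a polynomial $p$, call a deterministic stationary Markov policy *$p$-succinct* if a program of length at most $p(B)$ computes its action in space $p(B+b)$ on every state of bit length $b$.

**Corollary 3.4 (No succinct approximate policies).** *Consider a regime in Theorem 3.2(1). Suppose that, for some $p$ and $\gamma$, every instance has a $p$-succinct policy with $J^\pi\le2^{B^{1-\gamma}}J^*$. Then $\mathrm{PSPACE}=\mathrm{EXPTIME}$.*

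The corollary assumes nothing about the time needed to find the policy or about its mixing time. It is proved in Section 6.

## 4 Proof details for nonpreemptive service

This section proves the nonpreemptive part of Theorem 3.2. Lemmas 4.5–4.7 are stated so that they also apply under preemption.

### 4.1 The source problem and the queueing construction

**The source gap.** A *survival game* consists of an integer $D\ge2$, a state $s_0\in\{0,1\}^k$, and a circuit computing
$$
F:\{0,1\}^k\times\{0,1\}\times\mathbb Z_3\to\{0,1\}^k,\qquad F(s,a,0)=s.
$$
In state $s$, a player chooses $a$, and then a uniform $b\in\mathbb Z_3$ moves the game to $F(s,a,b)$. A state is *live* if its first bit is one.

**Theorem 4.1 (Survival gap).** *It is EXPTIME-hard to distinguish the following cases. It is PSPACE-hard when $D$ is written in unary.*

- *YES: there are a set $W\ni s_0$ of live states and actions $a(s)$ such that $F(s,a(s),b)\in W$ for all $s\in W$ and all $b$.*
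- *NO: there is a function $L:\{0,1\}^k\to[0,D-1]$ such that*
$$
L(s)\ge1+\frac13\sum_{b\in\mathbb Z_3}L(F(s,a,b))\quad\text{for every live $s$ and every $a$.} \tag{2}
$$

Appendix B derives this from standard interactive proofs.

**The formula.** A *word* $\omega=(s,a,y)$ consists of a game state, an action, and two bits $y$, read as an integer modulo three. For $\ell\in\mathbb Z_3$, put
$$
\Gamma_\ell(\omega)=F(s,a,\ell-y).
$$
Thus $\Gamma_\ell(\omega)=s$ when $y=\ell$.

There are three *signal variables* $z=(z_0,z_1,z_2)$. The remaining variables $x$ are called *ordinary*. They comprise four word registers $R_1,R_1',R_2,R_2'$, two lock bits $p_1,p_2$, and a workspace. Register $R_j$ is *locked* if $p_j=1$. The workspace has one bit for each gate of a fan-in-two circuit that tests
$$
z=\mathbf e_\ell\ \text{ and }\ \Gamma_\ell(R_1)=\Gamma_\ell(R_2)\quad\text{for some }\ell. \tag{3}
$$

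The *heavy* clauses have weight $w_e=1$ and express the following conditions.

- (H1) At least one lock is on, and $p_j=1$ implies $R_j=R_j'$.
- (H2) If both locks are on, the workspace holds the correct gate values and (3) is true.
- (H3) For each variable $v$, the clause $v\vee\neg v$ holds.

Twelve *light* clauses have a small weight $w_e=\beta$. For each $\ell$, they say that $z_\ell=1$ implies that $R_1$ is locked, has a live state, and has $y$ equal to the binary code of $\ell$.

Let $n$ and $m$ be the numbers of variables and clauses. Both are polynomial in the game size, and $m\ge n\ge20$. Every clause has at most five literals and contains a literal other than $\neg z_0,\neg z_1,\neg z_2$.

For a set $P$ of literals, define
$$
G_e=\mathbf 1\{e\cap P=\emptyset\},\qquad u(P)=\sum_ew_eG_e,
$$
and let $d(P)$ count the variables with both literals in $P$. We identify an assignment with its set of true literals. The clauses (H3) give
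$$
|P|\ge n+d(P)-u(P). \tag{4}
$$

**Constants.** Let $\beta$ be a power of $1/4$ with $\beta\le(mD)^{-c_0}$, where $c_0$ is a sufficiently large absolute constant. Set
$$
\eta=\beta^{7/2},\qquad \Delta=\frac{\beta^3}{3mD}.
$$
The notation $O^*(\cdot)$ hides a fixed polynomial in $m$, independent of $\beta$ and $D$. By the choice of $c_0$, every $O^*(\beta^4)$ term below is at most $\eta/2$, and
$$
\Delta/11\ge\beta^{-1/4}\eta. \tag{5}
$$

**The queueing system.** Create one server for each of the $2n$ literals, and create the following classes.

| Class | Arrival rate | Service rate | Compatible servers | Cost |
|---|---|---|---|---|
| Probe $e$, one per clause | $1$ | $\beta^{-4}$ | the literals of $e$ | $w_e$ |
| Signal $\ell\in\mathbb Z_3$ | $\beta^3$ | $\beta$ | $\neg z_\ell$ | $\beta^3$ |
| Background | $n-3\beta^2-(m+1)\beta^4$ | $1$ | all except the three $\neg z_\ell$ | $\beta^{120}$ |

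Work arrives at total rate $n-\beta^4$. Spreading the background evenly over its $2n-3$ servers shows that the load is at most $2/3$.

Write $Q_e$, $N_\ell$ and $Q_0$ for the numbers of probe, signal and background jobs. Signal and background jobs are called *slow*. Let $P$ be the set of literals whose servers are not serving slow jobs.

### 4.2 The value gap and the reduction

The following bounds hold for both cost conventions.

**Proposition 4.2 (NO-instance bound).** *In the NO case, $J^*\ge\Delta/11$.*

**Proposition 4.3 (YES-instance bound).** *In the YES case, $J^*\le\eta$.*

*Proof of Theorem 3.2 without preemption.* By (5), the two bounds differ by a factor of at least $\beta^{-1/4}$. The instance has length $B\le\mathrm{poly}(m)\log(1/\beta)$. Choose $\log(1/\beta)$ to be a sufficiently large polynomial in the game size. Then the reduction takes polynomial time and $\beta^{-1/4}>2^{2B^{1-\gamma}}$. An estimate within $2^{B^{1-\gamma}}$ therefore decides the game.

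If $D$ is unary, choose $1/\beta$ polynomially bounded. All numerators and denominators are then polynomially bounded, and the gap exceeds any prescribed constant. Membership in EXPTIME follows from Theorem 3.1. ∎

### 4.3 A lower bound for every policy

#### 4.3.1 Single flips preserve a word

**Lemma 4.4.** *Suppose that $x$ and $x'$ satisfy (H1) and differ in one variable. Then some register is locked in both and holds the same word in both.*

*Proof.* If the variable is a lock bit, the other lock is on in both assignments, and no register changes. Otherwise the locks agree. A locked register equals its duplicate in both assignments, so one flip cannot have changed it. ∎

#### 4.3.2 A losing game forces violations

**Lemma 4.5.** *Consider the NO case and a policy of finite cost. Suppose that a set $P$ of literals and a vector $N\in\mathbb Z_+^3$ are functions of the state with these properties.*

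- *(R1) Each ordinary literal enters $P$ only at events, at rate at most one. Such an event adds no other ordinary literal and leaves $N$ unchanged.*
- *(R2) $N$ changes only at events, by one unit in one coordinate. Each $N_\ell$ increases at rate $\beta^3$ and decreases at rate at most $9m\beta$.*
- *(R3) If $P$ is an assignment $(x,z)$, then $z\le N$, and $N_\ell$ can decrease only if $z_\ell=1$.*

*Then $\langle d+u+\beta^3\mathbf 1\{N\ne0\}\rangle\ge\Delta$.*

*Proof.* For $|N|\le1$, give each word a value in $[0,D]$ by setting
$$
\mathrm{val}_{\mathbf e_\ell}(\omega)=L(\Gamma_\ell(\omega)),\qquad
\mathrm{val}_0(\omega)=1+\frac13\sum_\ell L(\Gamma_\ell(\omega)).
$$
Define
$$
f(P,N)=\max_x\ \min_{j:\,p_j=1}\mathrm{val}_N(R_j),
$$
where $x$ ranges over the ordinary assignments that are contained in $P$ and satisfy (H1). An empty maximum is zero. For $|N|\ge2$, put $f=D$.

The function $f$ takes values in $[0,D]$. It ignores signal literals and cannot increase when literals leave $P$. In particular, decisions never increase it. We claim that
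$$
\mathcal Af\le-3\beta^3+9mD\bigl(d+u+\beta^3\mathbf 1\{N\ne0\}\bigr). \tag{6}
$$

*Case 1: $|N|\ge2$.* Here $f$ is maximal, so $\mathcal Af\le0$ and (6) holds.

*Case 2: $P$ is not an assignment satisfying all heavy clauses.* Then $d+u\ge1$. The events that can increase $f$ have total rate at most $2n+3\beta^3+27m\beta\le3m$. Hence $\mathcal Af\le3mD$, which implies (6).

*Case 3: $|N|\le1$ and $P=(x,z)$ satisfies all heavy clauses.* If both registers are locked, (H2) and (R3) give $N=z=\mathbf e_\ell$ and $\Gamma_\ell(R_1)=\Gamma_\ell(R_2)$. So every locked register has value exactly $f$. Adding an ordinary literal makes one further assignment available, and it differs from $x$ in one variable. By Lemma 4.4, $f$ does not increase. Only changes of $N$ remain to be considered.

If $N=0$, there is a single locked word $\omega$. Signal arrivals contribute at most
$$
\beta^3\sum_\ell\bigl(\mathrm{val}_{\mathbf e_\ell}(\omega)-\mathrm{val}_0(\omega)\bigr)=-3\beta^3 .
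$$

If $N=\mathbf e_\ell$, signal arrivals contribute at most $3\beta^3D\le-3\beta^3+9mD\beta^3$. A departure requires $z_\ell=1$. When $u=0$, the light clauses show that $R_1=(s,a,\ell)$ is locked and $s$ is live. By (2), the value of $f$ after the departure is then at most
$$
\mathrm{val}_0(R_1)\le L(s)=f.
$$
When $u>0$, we have $u\ge\beta$, so departures contribute at most $9m\beta D\le9mDu$.

This proves (6). Averaging it and applying (1) gives the lemma. ∎

#### 4.3.3 Violations are costly

*Proof of Proposition 4.2.* Fix a policy of finite cost. An ordinary literal enters $P$ only when its server completes a background job. If $P$ is an assignment, then $z_\ell=1$ exactly when an $\ell$-signal is in service. Thus (R1)–(R3) hold.

The average number of servers occupied by slow jobs equals the arrival rate of slow work, which is $n-(m+1)\beta^4$. Hence $\langle|P|\rangle=n+(m+1)\beta^4$, and (4) gives
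$$
\langle d\rangle\le\langle u\rangle+(m+1)\beta^4 .
$$

When $G_e=1$, no $e$-probe is in service, and each of the at most five servers of $e$ finishes at rate at most one. Therefore
$$
\mathcal A(G_eQ_e)\ge G_e-5G_eQ_e.
$$
Decisions never decrease $G_eQ_e$, so $\langle G_e\rangle\le5\langle Q_e\rangle$. For sojourn cost, Lemma 4.5 now yields
$$
\Delta\le2\langle u\rangle+\beta^3\langle|N|\rangle+(m+1)\beta^4\le10\langle c\rangle+O^*(\beta^4).
$$

Each class has a single service rate $\mu_i$, so passing to waiting cost lowers $\langle c\rangle$ by $\sum_ih_i\lambda_i/\mu_i=O^*(\beta^4)$. In both conventions, $J^\pi\ge\langle c\rangle\ge\Delta/11$. ∎

### 4.4 A winning strategy gives a cheap schedule

#### 4.4.1 The tracker

Assume the YES case. Call a word $(s,a(s),y)$ *good* if $s\in W$ and $y\in\{0,1,2\}$. Say that $x$ *rests at* $\omega$ if $p_1=1$, $p_2=0$ and $R_1=R_1'=\omega$. A resting assignment satisfies the heavy clauses for every $z$.

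The *tracker* keeps an assignment $(x,z)$ in memory. The surrounding policy sets $z$, and the tracker changes $x$ by following a *plan*, which is a list of single flips. Initially $z=0$ and $x$ rests at $\omega_0=(s_0,a(s_0),0)$. There are two kinds of plan.

*Transfer.* Suppose that there is no plan, $z=\mathbf e_\ell$, and the resting word $\omega$ has $y\ne\ell$. Put $s'=\Gamma_\ell(\omega)$ and $\omega'=(s',a(s'),\ell)$. The tracker immediately adopts this plan:

1. Write $\omega'$ in $R_2,R_2'$, fill the workspace, turn $p_2$ on, and turn $p_1$ off.
2. Write $\omega'$ in $R_1,R_1'$, refill the workspace, turn $p_1$ on, and turn $p_2$ off.

The plan has at most $2n$ flips. The word $\omega'$ is good and $\Gamma_\ell(\omega')=\Gamma_\ell(\omega)$. Hence all heavy clauses hold throughout the plan, as long as $z$ is unchanged.

*Reset.* If $z$ changes during a transfer, the tracker replaces the plan by at most $n$ flips that bring $x$ to rest at $\omega_0$. It completes this plan regardless of further changes in $z$.

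Whenever there is no plan, $x$ rests at a good word, and all clauses hold unless $|z|\ge2$.

**Lemma 4.6 (Tracking).** *Suppose that the tracker runs in a Markov chain with $z\le N$ and the following properties.*

- *(T1) The next planned flip occurs at rate one and leaves $(N,z)$ unchanged.*
- *(T2) The pair $(N,z)$ changes only through three kinds of signal event. An arrival has rate $\beta^3$ for each $\ell$, increments $N_\ell$, and may set $z_\ell=1$. An exposure has rate at most one for each $\ell$ with $z_\ell=0<N_\ell$, and sets $z_\ell=1$. A departure has rate at most $\beta$ for each $\ell$ with $z_\ell=1$, decrements $N_\ell$, and may set $z_\ell=0$.*
- *(T3) For some $\{0,1\}$-valued function $\chi$ of the state, exposures and departures have total rate at least $\beta(1-\chi)$ whenever $N\ne0$.*

*Let $\zeta$ be the total rate of signal events. There is a function $0\le\Xi\le\beta^{-2}(1+|N|)$, with jumps at most $\beta^{-2}$, such that in every state*
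$$
u(x,z)+\beta\zeta+\mathcal A\Xi\le O^*(\beta^4+\chi). \tag{7}
$$

*Proof.* Let $r$ be the number of remaining flips, and let $I=\mathbf 1\{|N|\ge2\}$. Put $\Psi=20m^2\beta r$ during a transfer, $\Psi=1+mr$ during a reset, and $\Psi=0$ otherwise. Always $\Psi\le2m^2$, and during a transfer $\Psi\le40m^3\beta\le1$.

- During a reset, $u\le m$ and $\mathcal A\Psi\le-m$.
- During a transfer, $u\le12\beta$ and $\mathcal A\Psi\le-20m^2\beta+2m^2\zeta$. Here $\zeta\le2\beta$ if $I=0$, and $\zeta\le4$ in any case.
- With no plan, $u\le mI$ and $\mathcal A\Psi\le40m^3\beta\zeta$.

Thus, in every state,
$$
u+\mathcal A\Psi\le40m^3\beta\zeta+8m^2I. \tag{8}
$$

Let $\psi=2|N|-|z|$, so that $\psi\ge|N|$. An arrival increases $\psi$ by at most two, and every other signal event decreases it by at least one. Hence
$$
\mathcal A\psi\le9\beta^3-\zeta. \tag{9}
$$
An arrival increases $I\psi$ by at most four, and only if $N\neq0$. By (T3),
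$$
\mathcal A(I\psi)\le12\beta^3\mathbf 1\{N\ne0\}-\beta(1-\chi)I .
$$
Property (T3) also gives $\beta\mathbf 1\{N\ne0\}\le\zeta+\beta\chi$, so
$$
I+\beta^{-1}\mathcal A(I\psi)\le12\beta\zeta+2\chi. \tag{10}
$$

Take $\Xi=\Psi+8m^2\beta^{-1}I\psi+137m^3\beta\psi$. By (8)–(10), the left side of (7) is at most $1233m^3\beta^4+16m^2\chi$. ∎

#### 4.4.2 The background backlog

**Lemma 4.7.** *Let $M=\beta^{-22}$. Suppose that a chain has total transition rate at most $M$ and that $\overline{|Q|-Q_0}\le M$. Suppose that a function $U$ has jumps at most $M$ and satisfies*
$$
Q_0\le U\le M(1+|Q|),\qquad \mathcal AU\le-1/M\ \text{ whenever }Q_0\ge M.
$$
*Then $\beta^{120}\,\overline{Q_0}\le\beta^4$.*

*Proof.* We have $\mathcal AU\le-1/M+2M^2\mathbf 1\{Q_0<M\}$ and $\mathcal A(U^2)\le2U\mathcal AU+M^3$. The average of $U\mathbf 1\{Q_0<M\}$ is at most $3M^2$. Therefore $2\overline U/M\le12M^4+M^3$, and $\overline{Q_0}\le7M^5=7\beta^{-110}$. ∎

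#### 4.4.3 The scheduling policy

*Proof of Proposition 4.3.* Give each background-compatible server a rate-one clock. While the server has a background job, the clock rings when that job finishes. At other times it is a private timer.

Run the tracker as follows. Its next flip occurs when the clock of that variable's false literal rings. If $z_\ell=0<N_\ell$, a ring at server $z_\ell$ sets $z_\ell=1$. The completion of an $\ell$-signal sets $z_\ell=0$.

After these updates, every idle server takes a compatible waiting probe if there is one. Failing that, it takes a compatible slow job if its literal is false and such a job is waiting. Otherwise it stays idle.

A literal becomes true only when its server has no slow job. So $P$ contains all true literals, and $u(P)\le u(x,z)$. Let $\chi$ indicate that some probe is in service. If $z_\ell=1$ and $\chi=0$, an $\ell$-signal is in service. Thus (T1)–(T3) hold. We bound the sojourn cost, which dominates the waiting cost.

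*Probes.* The indicator $G_e$ can become one only when $Q_e=0$. If $G_e=1$ and $Q_e>0$, some server of $e$ finishes at rate one and then takes a probe. Therefore
$$
\mathcal A(G_eQ_e)\le G_e-G_eQ_e,\qquad\text{so}\qquad\overline{G_eQ_e}\le\overline{G_e}.
$$

Let $Y=\sum_eQ_e$. If $Q_e>0$ and $G_e=0$, then $\chi=1$. It follows that $\overline Y\le m+\overline{\chi Y}$. Also
$$
\mathcal A(Y^2)\le m(2Y+1)-\beta^{-4}\chi Y.
$$
Together these give $\overline Y\le2m$ and $\overline\chi\le\overline{\chi Y}=O^*(\beta^4)$. By (7), the probe cost satisfies
$$
\sum_ew_e\overline{Q_e}\le\overline{u(P)}+\overline{\chi Y}=O^*(\beta^4).
$$

*Signals.* For $\psi=2|N|-|z|$, we have
$$
\mathcal A(\psi^2)\le12\beta^3(\psi+1)-\beta(1-\chi)\psi,\qquad
\mathcal A(\psi Y)\le6\beta^3Y+m\psi-\beta^{-4}\chi\psi .
$$
Adding $\beta^5$ times the second inequality to the first cancels the terms in $\chi\psi$:
$$
\mathcal A(\psi^2+\beta^5\psi Y)\le12\beta^3+6\beta^8Y-\beta\psi/2.
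$$
Hence $\overline{|N|}\le\overline\psi=O^*(\beta^2)$, and the signal cost is $O^*(\beta^5)$.

*Background.* If $Q_0\ge2n$, all $n$ servers of false literals are busy. The workload $U=Q_0+|N|/\beta+\beta^4Y$ then has drift at most $-\beta^4$. Lemma 4.7 bounds the background cost by $\beta^4$.

The total cost is $O^*(\beta^4)\le\eta$. ∎

## 5 The preemptive regimes

We keep the formula and constants of Section 4.1. Literals now correspond to job classes, and $P$ is the set of literals whose classes are nonempty. A clause corresponds to a server, which loses capacity when all its literal classes are empty.

### 5.1 The construction

Add three unit clauses $\neg z_\ell$, each of weight $\beta^3$. Let $u^+$ be the function $u$ with these clauses included, and let $w^+$ be the total weight of the $m+3$ clauses. Put $\theta=1/(4m)$.

Each literal has a class with cost coefficient one. Its arrival rate is $1$ for an ordinary literal, $\beta^3$ for $z_\ell$, and $\beta^{-1}$ for $\neg z_\ell$. Jobs of class $z_\ell$ are the signals, counted by $N_\ell$. Jobs of the other literal classes are *tokens*.

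A background class has cost coefficient $\beta^{120}$. Its arrival rate is chosen so that literal and background jobs together arrive at rate
$$
\Lambda=\beta^{-5}+6\beta+\beta^4(w^+-\eta). \tag{11}
$$

| Server | Compatible classes | Service rate |
|---|---|---|
| Main | tokens and background | $\beta^{-5}$ |
| Parking, one per variable | the variable's two literals | $\beta^8$ |
| Clause server $e$ | the literals of $e$ | $\beta^4w_e/\theta$ |
| Signal server $\ell$ | $z_\ell$ and background | $2\beta/\theta$ |

The $m+6$ clause and signal servers are called *restricted*. Each also serves a private *filler* class. A filler class has service rate $\beta^{-21}$, arrival rate $\beta^{-21}(1-\theta-\beta^8)$, and cost coefficient $\beta^{12}$. Fillers leave each restricted server a spare effort of about $\theta$. Since $(m+6)\theta\le1/2$, a single job can absorb all this effort.

The load is below one. To see this, let each clause server give effort $\theta$ to one of its literals. The resulting flows total $O^*(\beta^4)$, which is less than every literal arrival rate. Let each signal server give total effort $\theta$ to its remaining signals and to background. The main server then receives a flow of $\beta^{-5}-\beta^4\eta$, and every server has slack.

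### 5.2 The value gap

Let $b_0=0$ for waiting cost and $b_0=n$ for sojourn cost.

**Proposition 5.1 (NO-instance bound).** *In the NO case, $J^*\ge b_0+\Delta/11$.*

**Proposition 5.2 (YES-instance bound).** *In the YES case, $J^*\le b_0+\eta$.*

*Proof of Theorem 3.2 with preemption.* For waiting cost, the argument of Section 4.2 applies unchanged. For sojourn cost, (5) shows that an estimate within a factor $1+\eta/n$ separates the two cases. ∎

### 5.3 A lower bound for every policy

**Lemma 5.3 (Stability forces coverage).** *Suppose that $J^\pi\le n+1$. Let $v_j$ be the effort that restricted server $j$ gives to its fillers. For every $\{0,1\}$-valued function $H$ of $P$,*
$$
\langle H(1-v_j)\rangle=\theta\langle H\rangle+O^*(\beta^4). \tag{12}
$$
*Moreover, $\langle u^+\rangle\le2\eta$.*

*Proof.* Let $\Phi_j$ count the fillers of server $j$. Under either cost convention, $\langle\Phi_j\rangle=O^*(\beta^{-12})$. The set $P$ changes at rate at most $2\beta^{-5}$, and never at a filler event. Hence
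$$
\mathcal A(H\Phi_j)=\beta^{-21}H\,(1-\theta-\beta^8-v_j)+\Phi_j\,\mathcal AH,\qquad|\mathcal AH|\le2\beta^{-5}.
$$
The left side has average zero, which proves (12). For $H=1$ we obtain the exact identity $\langle1-v_j\rangle=\theta+\beta^8$.

Now bound the average rate at which literal and background jobs are served. The main server contributes at most $\beta^{-5}$. The parking servers contribute at most $n\beta^8$. By the exact identity, the signal servers contribute at most $6\beta+O^*(\beta^9)$.

Clause server $e$ gives literals an effort of at most $(1-G_e)(1-v_e)$. By (12), the clause servers contribute at most $\beta^4(w^+-\langle u^+\rangle)+O^*(\beta^8)$.

The total service rate equals $\Lambda$. Comparison with (11) gives $\langle u^+\rangle\le\eta+O^*(\beta^4)\le2\eta$. ∎

*Proof of Proposition 5.1.* We may assume that $J^\pi\le n+1$. Each signal class is served at rate at most $2\beta/\theta+O^*(\beta^4)\le9m\beta$. Also, $z_\ell\in P$ exactly when $N_\ell>0$. Thus (R1)–(R3) hold.

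If $N_\ell>0$, then either $d\ge1$ or the unit clause $\neg z_\ell$ misses $P$. Lemma 4.5 therefore gives $(1+\beta^3)\langle d\rangle+\langle u^+\rangle\ge\Delta$. By Lemma 5.3, $\langle d\rangle\ge\Delta/2$.

For sojourn cost, (4) gives
$$
J^\pi\ge\langle|P|\rangle\ge n+\Delta/2-2\eta\ge n+\Delta/11.
$$

For waiting cost, put $H=\mathbf 1\{d\ge1\}$. A variable counted by $d$ has at least two jobs, and its parking server supplies effort at most one. Hence
$$
c\ge d-H\sum_j(1-v_j)-(\text{effort of the main server on tokens}).
$$
Tokens arrive at total rate at most $4/\beta$, so the last term has average at most $4\beta^4$. Using (12), $H\le d$ and $(m+6)\theta\le1/2$, we obtain
$$
J^\pi\ge\langle d\rangle/2-O^*(\beta^4)\ge\Delta/11. \qquad ∎
$$

### 5.4 A winning strategy gives a cheap schedule

*Proof of Proposition 5.2.* Run the tracker with $z_\ell=\mathbf 1\{N_\ell>0\}$. Its next flip occurs at the next arrival of that variable's false literal. The *excess* of token class $i$ is $(Q_i-\mathbf 1\{i\text{ is true}\})^+$. Allocate effort by these rules.

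1. Each restricted server gives effort $1-\theta$ to its fillers whenever any are present.
2. Each clause server gives effort $\theta$ to one of its true literals with a nonempty class, if there is one.
3. The main server gives effort one to a token class with positive excess. If there is none and $Q_0\ge2$, it serves background.
4. If $N_\ell>0$, signal server $\ell$ gives class $z_\ell$ an effort in $[0,\theta]$ that makes the total service rate of the class exactly $\beta$. Whenever $Q_0\ge2$, the unused part of its effort $\theta$ goes to background.
5. If a variable's true literal has a nonempty class, its parking server raises the effort from rules 2 and 4 on that class to a total of one.

The choice in rule 4 exists by continuity. With rule 5 taken into account, the total rate is below $\beta$ at effort zero and at least $2\beta$ at effort $\theta$. No class receives more effort than it has jobs. Properties (T1)–(T3) hold with $\chi=0$.

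*Literal and filler jobs.* The total excess increases only at literal arrivals, by at most one each time. These arrivals have total rate at most $4/\beta$. When positive, the excess decreases at rate at least $\beta^{-5}$. Comparison with an $M/M/1$ queue bounds its mean by $8\beta^4$.

Each $N_\ell$ is an $M/M/1$ queue of load $\beta^2$, so $\overline{(N_\ell-1)^+}\le2\beta^4$. Apart from the excess and these extra signals, there are at most $n$ literal jobs, and they are fully in service. Each filler class is an $M/M/1$ queue with mean at most $\beta^{-8}$. All these classes together cost at most $b_0+O^*(\beta^4)$.

*Background jobs.* Let $Z$ count the true literals whose classes are empty, and let $\Theta$ be the sum of $1/\lambda_i$ over those literals. A signal literal is never among them, so $\Theta\le n$.

Arrivals to these classes contribute $-Z$ to the drift of $\Theta$. Clause and parking servers empty true classes at rate $O^*(\beta^4)$, and the main server never does. The only literal that can become true with an empty class is $\neg z_\ell$. This happens at a signal departure and adds $\beta$ to $\Theta$. Therefore
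$$
\mathcal A\Theta\le-Z+\beta\zeta+O^*(\beta^4). \tag{13}
$$

Let $\tilde u$ be the total weight of the clause servers that find no job in rule 2. Since $\zeta\ge\beta|z|$,
$$
\tilde u\le u(x,z)+\beta^3|z|+(m+3)Z\le u(x,z)+\beta\zeta+(m+3)Z.
$$
Put $\Xi'=(m+3)\Theta+(m+4)\Xi$. By (7) and (13),
$$
\tilde u+\mathcal A\Xi'\le O^*(\beta^4)\le\eta/2.
$$

Let $C$ count all literal and background jobs. If $Q_0\ge2$, these jobs are served at rate at least $\beta^{-5}+6\beta+\beta^4(w^+-\tilde u)$. So $\mathcal AC\le\beta^4(\tilde u-\eta)$, and $U=C+\beta^4\Xi'$ has drift at most $-\beta^4\eta/2$. Lemma 4.7 bounds the background cost by $\beta^4$. The total cost is at most $b_0+\eta$. ∎

## 6 Consequences for policy design

The discounted cost of a succinct policy can be evaluated in polynomial space. Minimizing over starting states removes the need for a mixing assumption.

*Proof of Corollary 3.4.* Take $\alpha$ from Theorem 3.1 with $\varepsilon=1$. Write $V^\pi_\alpha(\sigma)$ for the discounted cost of a stationary policy $\pi$ from state $\sigma$. By (A.1), every policy and state satisfy
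$$
\alpha V^\pi_\alpha(\sigma)\ge\alpha V_\alpha(\varnothing)\ge J^*/2 .
$$

Let $\pi$ be the assumed policy. By (A.2), some state $\sigma$ satisfies $\alpha V_\alpha^\pi(\sigma)\le2J^\pi$. With $M$ as in Appendix A, jobs leave at rate at most $M$, so
$$
\alpha V^\pi_\alpha(\sigma)\ge|\sigma|/M-1/\alpha-1,
$$
where $|\sigma|$ is the number of jobs. This state therefore has $2^{\mathrm{poly}(B)}$ jobs and polynomial bit length.

Enumerate all states up to this size and all programs of length at most $p(B)$. If a program loops, exceeds its space bound, or returns an illegal action, interpret its action as idling. Every program then defines an admissible policy.

For each program and state, uniformize the chain and truncate the series for $V_\alpha^\pi(\sigma)$ after $2^{\mathrm{poly}(B)}$ steps. The truncation error can be made $2^{-\mathrm{poly}(B)}$, and all states involved have polynomial bit length. Recursive squaring computes entries of the required matrix powers to the same accuracy in polynomial space.

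The least of the values $\alpha V^\pi_\alpha(\sigma)$ lies between $J^*/2$ and $2\cdot2^{B^{1-\gamma}}J^*$. For large $B$, we have thus approximated $J^*$ within $2^{B^{1-\gamma/2}}$ in polynomial space. Theorem 3.2 gives $\mathrm{PSPACE}=\mathrm{EXPTIME}$. ∎

## 7 Open questions and future directions

**Equal cost coefficients.** For mean response time without preemption, Theorems 3.1 and 3.3 leave a gap between NP-hardness and EXPTIME. Our main reduction needs unequal coefficients to keep signals from being backlogged as cheaply as background jobs.

**The approximation threshold for preemptive sojourn cost.** In this regime every stored literal costs one per unit time, so the gap in Section 5 is only additive. Does a polynomial-time algorithm achieve a factor polynomial in $B$?

## Appendix A. Proof of Theorem 3.1

We compare the average-cost problem with a discounted problem and then truncate it. We use standard facts about Markov decision processes with bounded rates, nonnegative costs and finite action sets [Put94, Sen99]. The discounted value satisfies the optimality equation and is attained by a deterministic stationary policy. Finite unichain average-cost problems are solvable by linear programming.

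Under preemption, the cost and drift are linear in the efforts, and the effort polytope is integral. So efforts in $\{0,1\}$ suffice for the discounted problem.

*1. Clear jobs by random routing.* The load program has a solution of polynomial bit length, so $1-\rho\ge2^{-\mathrm{poly}(B)}$. Route jobs independently according to this solution, and serve them in arrival order. The servers become independent $M/G/1$ queues. By the Pollaczek–Khinchine formula, the mean population is at most $2^{\mathrm{poly}(B)}$. With $S$ servers, the stationary probability that all are empty is at least $(1-\rho)^S$.

Consider a busy period of the whole system. By the renewal–reward theorem, its expected length and its expected population integral are at most $2^{\mathrm{poly}(B)}$. The same holds conditionally on the class of its first job.

We can therefore remove a chosen waiting job, together with all new arrivals, by running one such busy period and ignoring the other old jobs. Without preemption, we first let the current services finish, and remove the arrivals during that wait in the same way. The wait and the number of these arrivals have second moments at most $2^{\mathrm{poly}(B)}$.

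Write $|\sigma|$ for the population of state $\sigma$. There is thus an efficiently computable $M=2^{\mathrm{poly}(B)}\ge2$ with these properties:

- The total event rate is at most $M$, and $|\sigma|/M-1\le c\le M|\sigma|$.
- $1/M\le J^*\le M$.
- Any state $\sigma$ can be emptied at expected cost at most $M|\sigma|^2$.
- If $\sigma'$ is $\sigma$ with one extra job, then from $\sigma'$ one can reach $\sigma$, possibly with some jobs deleted, at expected cost at most $M(1+|\sigma|)$.

For the lower bound on $J^*$, note that the population dominates an $M/M/1$ queue with the total arrival rate and the largest possible total service rate. It therefore exceeds $S$ for at least a $2^{-\mathrm{poly}(B)}$ fraction of the time.

*2. Bound the discounted value.* Deleting a job cannot increase the optimal cost, because a policy can simulate that job with private clocks. Hence
$$
0\le V_\alpha(\sigma')-V_\alpha(\sigma)\le M(1+|\sigma|). \tag{A.1}
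$$
For every policy, Fubini's theorem and the definition of $J^\pi$ give
$$
\limsup_{T\to\infty}\frac1T\int_0^T\alpha\,\mathbb E\!\int_0^\infty e^{-\alpha s}c(t+s)\,ds\,dt\le J^\pi . \tag{A.2}
$$
By (A.1), each inner expectation is at least $V_\alpha(\varnothing)$. Thus $g:=\alpha V_\alpha(\varnothing)\le J^*$.

Fix an integer $K\ge16M^2$ and put $\alpha=K^{-3}$. Let $v=V_\alpha-V_\alpha(\varnothing)$, so that $0\le v(\sigma)\le M|\sigma|^2$. Consider a discount-optimal policy. Its decisions leave $v$ unchanged, and for $|\sigma|\le K$,
$$
c+\mathcal Av=g+\alpha v\le g+M/K. \tag{A.3}
$$

Suppose that $16M^2\le|\sigma|\le K$. Up to time $t=|\sigma|/(2M)$, the expected population is at least $|\sigma|/2$. Since $\alpha t\le1/2$, (A.1) gives
$$
v(\sigma)\ge\frac{t|\sigma|}{4M}-t(1+g)\ge\frac{|\sigma|^2}{16M^2}. \tag{A.4}
$$
In the same range, (A.3) gives $\mathcal Av\le-|\sigma|/(2M)$, and the jumps of $v$ are at most $2M|\sigma|$. Therefore
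$$
\mathcal A(v^2)\le-\frac{|\sigma|^3}{16M^3}+4M^3|\sigma|^2\le M^{O(1)}.
$$
The bound $\mathcal A(v^2)\le M^{O(1)}$ also holds for $|\sigma|<16M^2$, by (A.1).

*3. Truncate.* Form a finite decision process with efforts in $\{0,1\}$. When its population reaches $K$, it pays $MK^2$ and jumps to the empty state. It is unichain, because a run of arrivals leads from every state to the empty state. Let $J_K$ be its optimal average cost.

A policy for this process can be run in the original system by replacing each jump with an actual clearing. This does not raise the expected cost of a cycle or shorten the cycle. Hence $J^*\le J_K$.

Now run the discount-optimal policy in the finite process. The jumps only decrease $v$, so (A.3) bounds the average running cost by $g+M/K$. By (A.4), each jump decreases $v^2$ by at least $K^4/(256M^4)$. Since $\mathcal A(v^2)\le M^{O(1)}$, jumps occur at average rate at most $M^{O(1)}/K^4$. Consequently
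$$
g\le J^*\le J_K\le g+M^{O(1)}/K .
$$

Since $J^*\ge1/M$, taking $K=M^{O(1)}/\varepsilon$ gives $J_K\le(1+\varepsilon)g$. The finite process has $2^{\mathrm{poly}(B,\log(1/\varepsilon))}$ states and actions, so linear programming computes $J_K$ in the claimed time. The resulting policy uses only efforts in $\{0,1\}$. ∎

## Appendix B. Proof of Theorem 4.1

*1. A protocol for EXPTIME.* We first give a public-coin protocol with perfect completeness and soundness error at most $1/2$. Its verifier takes exponential time and polynomial space, including the space for the current message. The construction follows [GKR15].

Take a one-tape machine that halts within $2^p$ steps on a cyclic tape of $2^p$ cells, where $p$ is polynomial in the input length. Assume that it leaves its answer permanently in cell zero. Encode cell contents, including the head state, in a field $\mathbb F$ of characteristic two with $2^{2p}\le|\mathbb F|\le2^{O(p)}$. Encode blank cells by zero. By interpolation, a polynomial $R$ of constant degree satisfies
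$$
c_{t+1}(j)=R\bigl(c_t(j-1),c_t(j),c_t(j+1)\bigr).
$$

Let $\hat c_t:\mathbb F^p\to\mathbb F$ be the multilinear extension of the tape at time $t$. Then
$$
\hat c_{t+1}(y)=\sum_{i,j,l\in\{0,1\}^p}\mathrm{eq}(y,j)\,\mathrm{suc}(i,j)\,\mathrm{suc}(j,l)\,R\bigl(\hat c_t(i),\hat c_t(j),\hat c_t(l)\bigr).
$$
Here $\mathrm{eq}$ and $\mathrm{suc}$ are the multilinear extensions of equality and cyclic succession. Both can be evaluated in polynomial time. The first is a product over bits, and the second is a sum of such products over the length of the carry.

The verifier starts from the claim that $\hat c_{2^p}(0)$ is the accepting symbol. Given a claim about $\hat c_{t+1}(y)$, it applies sum-check [LFKN92] to the displayed sum. For each of the $3p$ variables in turn, the prover sends the partial sum as a constant-degree polynomial in that variable. The verifier checks that its values at $0$ and $1$ add up to the current claim, and then fixes the variable at random.

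What remains is a claim about the summand, involving $\hat c_t$ at three points. The prover sends a polynomial of degree at most $2p$, claimed to be the restriction of $\hat c_t$ to a fixed quadratic curve through those points. The verifier uses its three values to check the summand. It then picks a random point on the curve as its next claim. The final claim about $\hat c_0$ is checked directly, since only polynomially many initial cells are nonblank.

An honest prover always passes. A false claim can turn into a true one only if two distinct polynomials of degree $O(p)$ agree at a random point. The total error is $O(p2^p/|\mathbb F|)$, which is at most $1/2$ for large $p$.

*2. The game.* Divide the verifier into elementary steps, each receiving one prover bit and one fresh coin and ignoring whichever it does not need. It reads each message completely before using the coins of its reply. Pad every run to $T$ steps, where $T\ge2$ is a power of two.

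A game state consists of a live bit, a counter modulo $T$, and a verifier configuration. The action is the prover bit. The outcomes $b=1,2$ supply the coin, and $b=0$ does nothing. States that are not live never change. In every live state, even a malformed one, a nonzero outcome increments the counter. When the counter wraps around, an accepting configuration is replaced by the initial state $s_0$, and any other configuration loses its live bit.

For an input in the language, let $W$ be the set of states from which some strategy stays live under all outcomes. Perfect completeness gives $s_0\in W$, so the YES condition holds.

For an input outside the language, let $L(s)$ be the supremum over strategies of the expected number of moves before the live bit is lost. From any state, within $T$ nonzero outcomes the game is either at $s_0$ or no longer live. Each later run rejects with probability at least $1/2$. Hence $L\le\frac32\cdot3T\le5T-1$. Conditioning on the first move gives (2), with $D=5T$.

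For a language in PSPACE, use instead Shamir's protocol [Sha92], which is public-coin, has perfect completeness, and has a polynomial-time verifier. Then $T$ and $D$ are polynomial. ∎

## Appendix C. Proof of Theorem 3.3

Let $\tau$ be the minimum size of a set meeting every edge of a graph or hypergraph. Let $u(P)$ count the edges disjoint from $P$. Adding one vertex from each such edge gives the cover-completion inequality used in [YV26]:
$$
|P|+u(P)\ge\tau. \tag{C.1}
$$

**Unit costs without preemption.** Take a vertex-cover instance with $n$ vertices, $m$ edges and threshold $1\le K<n$. Create one server per vertex. Each edge has a class with arrival rate $R$, served at rate $2mR$ by its two endpoints. A background class has arrival rate $n-K-\frac12$ and service rate one at every server. The edge classes bring work at total rate $1/2$, and all work arrives at rate $n-K<n$. So the load is below one.

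If $\tau\le K$, reserve a cover of size $K$, and assign each edge class to an endpoint in it. Route background jobs uniformly among the other servers. Every server is then an $M/M/1$ queue with mean population at most $2n$. Hence $J^*\le2n^2$.

If $\tau\ge K+1$, fix a policy of finite cost, and let $P$ be the set of servers not serving background. Flow balance gives $\langle|P|\rangle=K+\frac12$, so (C.1) gives $\langle u\rangle\ge\frac12$. As in Section 4.3.3,
$$
\mathcal A(G_eQ_e)\ge RG_e-2G_eQ_e .
$$
All jobs counted by $G_eQ_e$ are waiting. Under either cost convention, therefore, $J^\pi\ge R\langle u\rangle/2\ge R/4$.

The instance has length $B\le\mathrm{poly}(n)\log R$. Taking $\log R$ to be a sufficiently large polynomial in $n$ proves the first statement.

**Preemptive sojourn cost.** Approximating $\tau$ within some constant multiple of the logarithm of the hypergraph's size is NP-hard [RS97]. Take a hypergraph with $n$ vertices and $m\ge n$ edges, repeating edges if necessary.

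Apply the construction of Section 5.1 with a rate-one token class for each vertex and a weight-one clause server for each edge. Omit the signal literals, the three added unit clauses, the signal and parking servers, and the term $6\beta$ in (11). Choose $1/\beta$ polynomial in $m$ and sufficiently large.

The proof of Lemma 5.3 gives $\langle u\rangle\le2\eta$ for every policy of cost at most $n+1$. By (C.1), $J^*\ge\tau-2\eta$.

For the upper bound, declare the vertices of a minimum hitting set permanently true and all others false. Use rules 1–3 of Section 5.4. Now $\tilde u\le mZ$ and $\mathcal A\Theta\le-Z+O^*(\beta^4)$. The same proof, with $\Xi'=m\Theta$, gives $J^*\le\tau+\eta$.

Thus $|J^*-\tau|\le2\eta$, and $B$ is polynomial in $m$. This proves the second statement. ∎
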